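# Groups which generate a given factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** A countable group *generates* a factor $M$ if it is isomorphic to a group of unitaries with bicommutant $M$. Bekka and de la Harpe determined the groups which generate the factor of type $\mathrm I_\infty$, and asked about other factors, matrix algebras in particular. We answer for all injective factors and all finite factors. Their criterion holds for every infinite injective factor. For a finite factor other than $\mathbf C$ there is no Borel criterion: the groups which generate it form a complete analytic set.

For the hyperfinite $\mathrm{II}_1$ factor $R$, the problem is $\Sigma^1_1$-complete already for finitely presented groups. Moreover, the subsets of the circle defined by solvability of a polynomial equation in unitaries of $R$ are exactly the $\Sigma^1_1$ sets.

## 1. A dichotomy for groups generating a factor, and related results

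Say that a group $\Gamma$ *generates* a factor $M$ if there is an injective homomorphism $\pi:\Gamma\to\mathcal U(M)$ with $\pi(\Gamma)''=M$. For example, an icc group generates its own von Neumann algebra, and $\Gamma$ generates $M_n(\mathbf C)$ exactly when it has a faithful irreducible representation of dimension $n$. Throughout, discrete groups are countable, representations are unitary, and von Neumann algebras have separable predual.

Bekka and de la Harpe [BekHa–08] call a group *irreducibly represented* if it has a faithful irreducible representation. Extending a theorem of Gaschütz, they showed that this holds if and only if every product of finitely many finite abelian minimal normal subgroups is generated by one conjugacy class. They deduced that $\Gamma$ generates the factor of type $\mathrm I_\infty$ if and only if it is irreducibly represented and not virtually abelian. After their Corollary 5 they ask for such information about other factors, about $M_n(\mathbf C)$ for $n\ge2$, and about groups with some finite dimensional faithful irreducible representation.

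The answers are partly negative, so we must say what counts as a criterion. Let $\mathcal G$ be the compact space of normal subgroups of the free group $F_\infty$, viewed as the space of countable groups. Let $\mathcal G(M)$ be the set of groups which generate $M$. A condition built from equalities between group elements, using quantifiers over elements and countable Boolean operations, defines a Borel subset of $\mathcal G$. Gaschütz' condition is of this kind.

The set $\mathcal G(M)$ is always *analytic*, being the projection of a Borel subset of $\mathcal G\times\mathcal U(M)^{\mathbf N}$. An analytic set is *complete* if every analytic set is a preimage of it under a Borel map. Such a set is not Borel [Kechr–95].

**1. Theorem.** *Let $M\ne\mathbf C$ be a factor.*

*(i) If $M$ is infinite and injective, a group generates $M$ if and only if it is irreducibly represented and not virtually abelian.*

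*(ii) If $M$ is finite, then $\mathcal G(M)$ is complete analytic. So is the set of groups which have a finite dimensional faithful irreducible representation.*

*In particular, for $M$ injective, $\mathcal G(M)$ is Borel if and only if $M$ is infinite.*

Part (i) adds faithfulness to theorems of Glimm and Maréchal [Glimm–61], [Maréc–75]. The substance is in (ii), which covers all matrix algebras and all $\mathrm{II}_1$ factors. It contrasts with Mal'cev's local theorem, by which a countable group embeds in $GL_n(\mathbf C)$ as soon as its finitely generated subgroups do. For the complexity of other classes of groups, see [WesWi–17] and [BenKa].

For the hyperfinite $\mathrm{II}_1$ factor $R$, with trace $\tau$, the same phenomenon occurs with finite data. A subset of $\mathbf N$, or of the circle $\mathbf T$, is $\Sigma^1_1$ if it is the projection of an effectively closed subset of $\mathbf N\times\mathbf N^{\mathbf N}$, or of $\mathbf T\times\mathbf N^{\mathbf N}$. Here *effectively closed* means that the complement is the union of a computable sequence of basic open sets. A $\Sigma^1_1$-complete problem lies beyond every level of the arithmetical hierarchy [Mosch–09].

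**2. Theorem.** *The set of finite presentations of groups which generate $R$ is $\Sigma^1_1$-complete. So is the set of finite presentations of groups which embed in $\mathcal U(R)$.*

The closest positive result is Kirchberg's: a Kazhdan group embeds in $\mathcal U(R)$ if and only if it is residually finite ([Kirch–94]; see also [Thom–10]). By Theorem 2, no arithmetical condition extends this to all finitely presented groups.

If relations in the group algebra are allowed, we can say exactly what representations in $R$ are able to express. This is an analogue for $R$ of the Davis–Putnam–Robinson–Matiyasevich theorem. Let $s_1$ be the first generator of $F_n$.

**3. Theorem.** *For a subset $A$ of $\mathbf T$, the following are equivalent:*

*(i) $A$ is $\Sigma^1_1$;*

*(ii) there exist $n\geq 1$ and $a\in\overline{\mathbf Q}[F_n]$ such that $A$ is the set of those $\theta$ for which some homomorphism $\pi:F_n\to\mathcal U(R)$ satisfies $\pi(a)=0$ and $\pi(s_1)=\theta1$.*

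**4. Corollary.** *(i) It is $\Sigma^1_1$-complete to decide whether a $*$-polynomial equation with algebraic coefficients has a solution in unitaries of $R$.*

*(ii) There are $n\geq 1$ and self-adjoint $a_1,a_2,a_3\in\mathbf C[F_n]$ such that the bounded convex set*
$$\{(\tau\pi(a_1),\tau\pi(a_2),\tau\pi(a_3))\mid \pi:F_n\to\mathcal U(R)\}\subset\mathbf R^3$$
*is not Borel.*

Undecidability of operator equations is known from work on nonlocal games [Slofs–19]. In the finite dimensional, approximate, spatial and commuting models, solvability lies in the first two levels of the arithmetical hierarchy [MoNeY–22], [DouMg].

Part (i) of Theorem 1 is proved in Section 2. Part (ii) is proved in Section 3 for $\mathrm{II}_1$ factors and in Section 4 for matrix algebras. Sections 5 and 6 contain the proofs of Theorems 2 and 3, and Section 7 a few remarks. Sections 3 to 5 rest on one idea: a representation determines a sequence of integers, and relations force this sequence to dominate a branch of a given tree.

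## 2. Proof of Theorem 1 for infinite factors

The condition in (i) is necessary. A group which generates a factor is irreducibly represented [BekHa–08, Proposition 16], and a factor generated by a virtually abelian group is finite dimensional.

**5. Lemma.** *An irreducibly represented group $\Gamma$ which is not virtually abelian generates some $\mathrm{II}_1$ factor.*

*Proof.* Let $N$ be the subgroup generated by the finite minimal normal subgroups of $\Gamma$. It is locally finite, and the image of $\Gamma$ in $\operatorname{Aut}(N)$ has compact closure $K$. By [BekHa–08, Theorem 2], $N$ has an irreducible representation $\sigma$ whose kernel contains no nontrivial normal subgroup of $\Gamma$. The same holds for $\sigma^k=\sigma\circ k$, for all $k\in K$. By [BekHa–08, Lemma 10], no nontrivial normal subgroup of $\Gamma$ fixes a nonzero vector of $\operatorname{Ind}_N^\Gamma\sigma^k$. Since $N$ is amenable, this representation is weakly contained in the regular one.

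Choose a unit vector $\xi$. Put $t(g)=\int_K\langle\sigma^k(g)\xi,\xi\rangle\,dk$ for $g\in N$, and $t(g)=0$ otherwise. Then $t$ is a trace on $\Gamma$. Its GNS representation is contained in $\int^\oplus\operatorname{Ind}_N^\Gamma\sigma^k\,dk$, so it has the two properties just noted. In its central decomposition, almost every component generates a finite factor, is faithful (as $\Gamma$ is countable), and is weakly contained in the regular representation [BekHa–08, Lemma 15].

If such a factor were finite dimensional, $\Gamma$ would be an amenable subgroup of some $U(n)$. It would then be virtually abelian, by Tits' alternative as in [BekHa–08, Section 4]. $\square$

*Proof of Theorem 1(i).* Let $A$ be the C\*-algebra generated by $\Gamma$ in the factor of Lemma 5. It is separable and prime, hence has a faithful irreducible representation $\rho_0$ [Dixmi–60]. No faithful irreducible representation of $A$ has a nonzero compact operator in its image. Otherwise $A$ would contain a projection $p\neq0$ with $pAp=\mathbf Cp$, and $p$ would be minimal in the $\mathrm{II}_1$ factor.

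The unital $*$-homomorphisms $A\to M$ form a Polish space for pointwise strong\* convergence. Let $Y$ be the set of injective $\rho$ such that $\rho(A)''$ is a type I factor, and let $X$ be its closure. As $M$ is infinite, $Y\neq\emptyset$. Homomorphisms injective on $\Gamma$ form a dense $G_\delta$ in $X$.

Fix a metric for the strong\* topology on the unit ball of $M$. For $x$ in this ball and $\varepsilon>0$, let $O(x,\varepsilon)$ be the open set of $\rho\in X$ which map some contraction of $A$ to within $\varepsilon$ of $x$. By Baire's theorem, it suffices to show that $O(x,\varepsilon)$ is dense.

Let $\rho\in Y$, and write $M=\rho(A)''\,\overline\otimes\,P$. The injective factor $P$ is generated by an increasing sequence of type I subfactors $P_k$ [Conne–76], [EllWo–76]. For large $k$, the unit ball of $\rho(A)''\,\overline\otimes\,P_k\cong\mathcal L(\mathcal H)$ comes within $\varepsilon/2$ of $x$. Viewed on $\mathcal H$, the representation $\rho$ is faithful and its image contains no nonzero compact operator. By Voiculescu's theorem [Voicu–76], it is a pointwise norm limit of representations on $\mathcal H$ equivalent to $\rho_0$. These lie in $Y$, and in $O(x,\varepsilon)$ by Kaplansky's density theorem. $\square$

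## 3. Proof of Theorem 1 for factors of type $\mathrm{II}_1$

A *tree* is a set $T$ of finite sequences of positive integers closed under initial segments. A *branch* is an infinite sequence whose initial segments all lie in $T$. The trees with a branch form a complete analytic set [Kechr–95, 27.1].

Call $b=(b_1,\dots,b_k)$, $k\ge1$, *low* if no $s\in T$ of length $k$ satisfies $s_i\le b_i$ for all $i$. This depends on finitely many memberships in $T$.

**6. Lemma.** *(i) If $x$ is a branch and $b$ is low, then $b_i<x_i$ for some $i$.*

*(ii) If $T$ has no branch, every infinite sequence $x$ has a low initial segment.*

*Proof.* Part (i) is clear. For (ii), the subtree $\{s\in T\mid s_i\le x_i\text{ for all }i\}$ is finite, by König's lemma. $\square$

For a group $G$, let $\mathcal N(G)$ be the set of normal subgroups with amenable quotient. It is stable under finite intersections. Call a subgroup $P$ *closed* if $P=\bigcap_{N\in\mathcal N(G)}PN$. Thus $G$ is residually amenable if and only if $\{1\}$ is closed.

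For a $G$-module $W$, let $(N-1)W$ be the subgroup generated by the elements $gw-w$, with $g\in N$ and $w\in W$. Call $W$ *separated* if $\bigcap_{N\in\mathcal N(G)}(N-1)W=0$. If $G$ is residually amenable and $W$ is separated, then $W\rtimes G$ is residually amenable.

**7. Lemma.** *Let $(P_c)$ be a family of subgroups of $G$, with homomorphisms $\chi_c:P_c\to\mathbb F_3$. Let $W$ be the $\mathbb F_3[G]$-module with generators $J,y_c$ and relations*
$$gJ=J\quad(g\in G),\qquad gy_c=y_c+\chi_c(g)J\quad(g\in P_c).$$
*Then $J\ne0$. If every $P_c$ is closed, and some $N\in\mathcal N(G)$ satisfies $\chi_c(P_c\cap N)=0$ for all $c$, then $W$ is separated.*

*Proof.* Let $N$ be any normal subgroup with $\chi_c(P_c\cap N)=0$ for all $c$, for instance $\{1\}$. There are functions $\varphi_c:G/N\to\mathbb F_3$ with $\varphi_c(xg)=\varphi_c(x)+\chi_c(g)$ for $g\in P_c$. The formulas $J\mapsto1$ and $xy_c\mapsto\varphi_c(x)$ define an $N$-invariant linear form on $W$. Hence $J\notin(N-1)W$. Finally, $W/\mathbb F_3J=\bigoplus_c\mathbb F_3[G/P_c]$ is separated when the $P_c$ are closed. $\square$

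**8. Lemma.** *If $\Gamma$ is residually amenable, then $\Gamma*F_\infty$ generates every $\mathrm{II}_1$ factor $M$, and $\Gamma*F_2$ generates $R$.*

*Proof.* If $\overline\Gamma$ is amenable, the kernel of $\overline\Gamma*F_r\to\overline\Gamma$ is free, and its derived series shows that $\overline\Gamma*F_r$ is residually amenable. Hence so is $\Delta=\Gamma*F_r$. A countable direct sum of von Neumann algebras of amenable groups embeds in $R$ [Conne–76], and $R$ embeds in $M$. So $\Delta$ embeds in $\mathcal U(M)$.

Keep this embedding on $\Gamma$, and let the images $u\in\mathcal U(M)^r$ of the free generators vary. For $w\in\Delta\setminus\{1\}$, the condition $w(u)\neq1$ is open and holds at some $u'$. It is also dense. Indeed, given $u$, write $u'_j=e^{ih_j}u_j$ with $h_j$ self-adjoint; the analytic function $t\mapsto w((e^{ith_j}u_j)_j)$ is not identically $1$. Thus a generic $u$ defines an embedding of $\Delta$.

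For $r=\infty$, a generic sequence is dense in $\mathcal U(M)$. For $r=2$ and $M=R$, fix $x\in R$ and $\varepsilon>0$. The pairs in which some $*$-polynomial approximates $x$ to within $\varepsilon$ in $\|\cdot\|_2$ form an open set. It is dense: approximate $x$ and a given pair in a matrix subfactor, then perturb the pair so that it generates this subfactor. So a generic pair generates $R$. $\square$

The next lemma uses Ozawa's separability argument [Ozawa–04].

**9. Lemma.** *Let $M$ be a $\mathrm{II}_1$ factor. There are a residually finite group $\Lambda$ and elements $\lambda_1,\lambda_2,\dots\in\Lambda$ of order $3$ such that $\inf_n\|\pi(\lambda_n)-1\|_2=0$ for every homomorphism $\pi:\Lambda\to\mathcal U(M)$.*

*Proof.* The elementary group $E=EL_3(\mathbb F_3\langle a,b\rangle)$ over the free algebra has Property (T) [ErsJa–10]. For a set $D$ of positive integers with infinite complement, let $I_D$ be the ideal generated by the monomials $ab^na$, $n\in D$. The group $\Lambda_D=EL_3(\mathbb F_3\langle a,b\rangle/I_D)$ is residually finite, by truncation of degrees. The image in $\Lambda_D$ of $e_n=E_{12}(ab^na)$ is trivial for $n\in D$ and has order $3$ otherwise.

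Suppose that no $\Lambda_D$, with the elements $(e_n)_{n\notin D}$, has the required property. Then there are $\delta>0$ and, for uncountably many $D$, homomorphisms $\pi_D:E\to\mathcal U(M)$ such that $\|\pi_D(e_n)-1\|_2$ is $0$ for $n\in D$ and at least $\delta$ otherwise.

As $L^2(M)$ is separable, we can find $D\ne D'$ with $\pi_D$ and $\pi_{D'}$ as close as we wish on a finite generating set. Apply Property (T) to the vector $1$ in the representation $\xi\mapsto\pi_D(g)\xi\pi_{D'}(g)^*$. We obtain $\|\pi_D(g)-\pi_{D'}(g)\|_2<\delta$ for all $g\in E$. This fails for $g=e_n$ with $n\in D\triangle D'$. $\square$

*Proof of Theorem 1(ii) for $M$ of type $\mathrm{II}_1$.* Take $\Lambda$ from Lemma 9, and put $G=\bigoplus_{i\ge1}\Lambda$. For a finite sequence $b$, put $g_b=(\lambda_{b_1},\dots,\lambda_{b_k},1,\dots)$. Given a tree $T$, let $W_T$ be the module of Lemma 7 for the subgroups $\langle g_b\rangle$, $b$ low, with $\chi_b(g_b)=1$. In $\Gamma_T=W_T\rtimes G$, the nontrivial element $J$ equals $[g_b,y_b]$ for every low $b$. Our convention is $[g,h]=ghg^{-1}h^{-1}$.

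Suppose that $T$ has a branch $x$. Map the $i$-th summand of $G$ to a finite group in which $\lambda_1,\dots,\lambda_{x_i}$ survive. This gives a locally finite quotient of $G$ in which $g_b$ survives for every low $b$, by Lemma 6. Finite subgroups of $G$ are closed, so Lemma 7 shows that $\Gamma_T$ is residually amenable. By Lemma 8, $\Gamma_T*F_\infty$ generates $M$.

Suppose that $T$ has no branch. Let $\pi:\Gamma_T\to\mathcal U(M)$ and $\varepsilon>0$. Choose $x_i$ such that the element $\lambda_{x_i}$ of the $i$-th summand is mapped to within $2^{-i}\varepsilon$ of $1$. For a low initial segment $b$ of $x$,
$$\|\pi(J)-1\|_2\le2\|\pi(g_b)-1\|_2\le2\varepsilon .$$
So $\pi(J)=1$, and $\Gamma_T*F_\infty$ does not embed in $\mathcal U(M)$.

Setting $y_b=1$ when $b$ is not low, we present all the $\Gamma_T$ on one generating set. Triviality of a given word is then an open condition on $T$. Hence $T\mapsto\Gamma_T*F_\infty$ is a Borel reduction to $\mathcal G(M)$. $\square$

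## 4. Finite dimensional representations

For matrix algebras we use groups of quaternions over fields which embed in $\mathbf R$ when $T$ has a branch. We need a lower bound for commutators.

**10. Lemma.** *Let $\Gamma$ be an infinite subgroup of a compact Lie group, in which every nontrivial normal subgroup has trivial centraliser. There is an embedding $\Gamma\subset U(n)$ with the following property, where $|g|=\|g-1\|$. For each $a\in\Gamma\setminus\{1\}$ there is $c(a)>0$ such that every $h\in\Gamma$ satisfies $|[h,a']|\ge c(a)|h|$ for some $\Gamma$-conjugate $a'$ of $a$.*

*Proof.* Choose a compact Lie group $K$ of least dimension containing $\Gamma$ densely. A closed normal subgroup of $K$ which meets $\Gamma$ trivially is then finite. This applies to the centraliser $C$ of the identity component $K^0$, since $\Gamma\cap K^0\ne\{1\}$. Every finite normal subgroup of $K$ lies in $C$. After replacing $K$ by $K/C$, every nontrivial closed normal subgroup therefore meets $\Gamma$ nontrivially. Embed $K$ in some $U(n)$.

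The centraliser in $K$ of the $\Gamma$-conjugacy class of $a$ is closed, normal, and meets $\Gamma$ trivially. So it is trivial. Choose conjugates $a_1,\dots,a_r$ with the same linear span as the whole class. The seminorm $q(X)=\max_j\|Xa_j-a_jX\|$ vanishes at no point of $K\setminus\{1\}$, and at no nonzero element of the Lie algebra of $K$.

When $h\to1$ in $K$, the limit points of $(h-1)/|h|$ are unit vectors of this Lie algebra. By compactness, $q(h)/|h|$ is bounded below on $K\setminus\{1\}$. Finally, $q(h)=\max_j|[h,a_j]|$. $\square$

Order the field $\mathbf Q(t_1,t_2,\dots)$ so that all the $t_i$ are positive infinitesimals, and let $\Omega$ be its real closure. For a nondecreasing sequence $b=(b_1,\dots,b_k)$, put
$$L=2^kb_1\cdots b_k,\qquad m_i=\frac{L}{2^ib_i},\qquad Q=2^{5Lb_1},\qquad f_b=Q^{-2}-4\prod_{i=1}^k(16t_i^2)^{m_i}.$$
Then $f_b>0$ in $\Omega$. Let $K_T$ be the smallest subfield of $\Omega$ which is closed under square roots of sums of squares and contains

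- all the $t_i$;
- the numbers $\cos\pi r$, $r\in\mathbf Q$;
- the elements $\sqrt{f_b}$, for $b$ nondecreasing and low.

Let $S_T$ be the group of quaternions of norm $1$ over $K_T$, and let $\overline S_T=S_T/\{\pm1\}$. Membership of a given element of $\Omega$ in $K_T$ is an open condition on $T$. So both groups are Borel functions of $T$, and the next proposition completes the proof of Theorem 1.

**11. Proposition.** *(i) If $T$ has a branch, then $S_T$ generates $M_n(\mathbf C)$ for all even $n$, and $\overline S_T$ does so for all odd $n\ge3$.*

*(ii) If $T$ has no branch, neither group has a faithful finite dimensional representation.*

*Proof.* (i) Let $x$ be a branch. Send the $t_i$ to algebraically independent real numbers with $0<4t_i\le2^{-6\cdot2^ix_i^2}$. If $b$ is nondecreasing and low, then $b_1\le b_i<x_i$ for some $i$. So
$$2\prod_j(4t_j)^{m_j}\le2\cdot2^{-6Lx_i^2/b_i}\le2^{1-6Lb_1}<Q^{-1},$$
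and $f_b$ is sent to a positive number.

Extend this embedding of $\mathbf Q(t_1,t_2,\dots)$ to an embedding $\Omega\to\mathbf C$. The numbers $\cos\pi r$ are totally real, so the preimage of $\mathbf R$ contains $K_T$. Thus $S_T$ embeds in $SU(2)$, densely since it contains the rational points. Restrict to it the irreducible representations of $SU(2)$.

(ii) Suppose the contrary. Then $\overline S_T$ embeds in a compact Lie group. It is Zariski dense in the simple algebraic group $SO_3$, hence so is each of its nontrivial normal subgroups. So Lemma 10 applies, and provides $n$, $|\cdot|$ and $c(\cdot)$.

Let $a_i\in\overline S_T$ be the class of $\tilde a_i=(1+t_i\mathbf i)(1-t_i\mathbf i)^{-1}$. Choose a nondecreasing sequence $x$ with $x_1\ge n$, $|a_1|\ge2^{-x_1}$ and $c(a_i)\ge2^{-x_i}$. Let $b$ be a low initial segment of $x$. Starting from $a_1$, take successive commutators with $m_i$ conjugates of $a_i$, for $i=1,\dots,k$, each chosen by Lemma 10. Since $\sum m_ib_i<L$, the result $u$ satisfies
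$$|u|\ge2^{-b_1-L}\ge2^{-2L}.\tag{1}$$

Let $\tilde u\in S_T$ be the corresponding commutator, and write $\nu(q)=q\bar q$. In every ordering of $K_T$ we have
$$\nu([g,h]-1)\le4\nu(g-1)\nu(h-1),\qquad\nu(g-1)\le4,\qquad\nu(\tilde a_i-1)\le4t_i^2$$
for $g,h\in S_T$. As $f_b$ is a square, it follows that, in every ordering,
$$0\le2-2\operatorname{Re}\tilde u=\nu(\tilde u-1)\le Q^{-2}.\tag{2}$$

The class of $\cos(\pi/Q)+\mathbf i\sin(\pi/Q)$ generates a cyclic subgroup of order $Q$ in $\overline S_T$. Put $\ell=2^{2L+4}$, so that $\ell^n<Q$. Diagonalise this subgroup in $U(n)$ and divide the circle into $\ell$ equal arcs. By the pigeonhole principle, the subgroup contains $v\ne1$ with $|v|\le2\pi/\ell$.

Lift $v$ to $\tilde v=c+s\mathbf i$. Every Galois conjugate of $s^2$ has the form $\sin^2(\pi j/Q)$ with $Q\nmid j$. Hence $s^2\ge4Q^{-2}$ in every ordering. Put $\alpha=(c^2-\operatorname{Re}\tilde u)/s^2$. By (2), $1+\alpha=(1-\operatorname{Re}\tilde u)/s^2$ lies between $0$ and $2$ in every ordering. By Artin's theorem, $1-\alpha^2$ is a sum of squares, hence a square $\beta^2$ in $K_T$.

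The unit quaternion $\tilde v'=c+s(\alpha\mathbf i+\beta\mathbf j)$ satisfies $\operatorname{Re}\tilde v'=\operatorname{Re}\tilde v$ and $\operatorname{Re}(\tilde v\tilde v')=\operatorname{Re}\tilde u$. Elements of $S_T$ with equal real parts are conjugate in $S_T$: apply the Skolem–Noether theorem, and divide the conjugating quaternion by the square root of its norm. So $u$ is a product of two conjugates of $v$. Therefore $|u|\le4\pi/\ell<2^{-2L}$, contradicting (1). $\square$

## 5. Proof of Theorem 2

Elements of the unit ball of $R$ can be described by rapidly $\|\cdot\|_2$-convergent sequences of contractions in $\bigcup_kM_{2^k}(\mathbf Q(i))$. For a tuple described in this way, it is arithmetical to satisfy given equations, to define an injective homomorphism of a given finitely presented group, and to generate $R$. So the sets in Theorem 2, Theorem 3(ii) and Corollary 4(i) are $\Sigma^1_1$.

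Every $\Sigma^1_1$ subset of $\mathbf N$ has the form $\{e\mid T_e\text{ has a branch}\}$, for a uniformly computable sequence of trees [Mosch–09]. By Lemma 8, Theorem 2 therefore follows from the next proposition, applied to $K_T$ and $K_T*F_2$. (The fields of Section 4 are no longer needed.)

**12. Proposition.** *From a program for a computable tree $T$ one can compute a finite presentation of a group $K_T$ such that:*

*(i) if $T$ has a branch, $K_T$ is residually amenable;*

*(ii) if $T$ has no branch, $K_T$ does not embed in $\mathcal U(R)$.*

We prepare the proof with three lemmas. The first obtains infinitely many commutation relations from finitely many, through the relations between elementary matrices.

**13. Lemma.** *Let $H$ be a finitely presented group, and let $\mathsf A$ be the quotient of $(\mathbf Z/m)[H]$ by a finitely generated two-sided ideal $I$. One can compute a finite presentation of a group $K(H,\mathsf A)$ with the following properties.*

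*(i) It contains $Z\rtimes H$, where $Z\cong(\mathsf A,+)$ is a normal subgroup on which $H$ acts by left multiplication.*

*(ii) It has a homomorphism $\vartheta$ to the group of upper triangular $3\times3$ matrices over $\mathsf A$ with diagonal entries in the image of $H$, and $\vartheta$ identifies $Z$ with the upper right corner.*

*(iii) If $H$ is residually finite, so is $K(H,\mathsf A)/Z$.*

*Proof.* Add generators $x,y,z$ to $H^3$. For $h$ in a finite generating set of $H$, require that

- $x$ commute with $(h,h,1)$ and $(1,1,h)$;
- $y$ commute with $(1,h,h)$ and $(h,1,1)$;
- $z$ commute with $(h,1,h)$ and $(1,h,1)$.

For $h\in H$, let $x(h),y(h),z(h)$ be the conjugates of $x,y,z$ by $(h,1,1)$, $(1,h,1)$, $(h,1,1)$ respectively. Conjugation by $(h_1,h_2,h_3)$ maps them to $x(h_1hh_2^{-1})$, $y(h_2hh_3^{-1})$, $z(h_1hh_3^{-1})$. Impose also
$$[x,y]=z,\qquad[z,x]=[z,y]=z^m=1 .$$
Conjugating these relations gives $[x(g),y(h)]=z(gh)$ and $[z(h),x(g)]=[z(h),y(g)]=1$ for all $g,h\in H$. So the $z(h)$ generate an abelian normal subgroup $Z$. Finally, impose $\prod_hz(h)^{\rho_h}=1$ for each generator $\sum\rho_hh$ of $I$. Then $Z$ is a quotient of $\mathsf A$.

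Define $\vartheta$ by sending $H^3$ to diagonal matrices and $x,y,z$ to $E_{12}(1),E_{23}(1),E_{13}(1)$. All relations are respected, so $Z\cong\mathsf A$.

By the presentation, the quotient by $Z$ is $(\Phi\times\Phi')\rtimes H^3$, where $\Phi$ and $\Phi'$ are free on the $x(h)$ and on the $y(h)$. This gives (i), with the first copy of $H$. Replacing $H$ by a finite quotient yields a group which is virtually a product of two finitely generated free groups. If $H$ is residually finite, these groups separate points, which proves (iii). $\square$

The second lemma is a form of Zimmer's principle that amenability and Property (T) together force finite orbits.

**14. Lemma.** *Let a group $F$ act on an abelian group $W$ through a quotient with Property (T). Let $\pi:W\rtimes F\to\mathcal U(R)$ be a homomorphism, and let $\mu$ be the probability measure on $\widehat W$ with Fourier transform $\tau\circ\pi|_W$. Then $\mu$-almost every $F$-orbit is finite.*

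*Proof.* The algebra $P=\pi(W\rtimes F)''$ is injective, so $\tau$ extends to a hypertrace on $\mathcal L(L^2P)$ [Conne–76]. Day's convexity argument gives normal states $\omega_n$ on $\mathcal L(L^2P)$ with $\|\omega_n|_P-\tau\|\to0$ and $\|\omega_n\circ\operatorname{Ad}\pi(g)-\omega_n\|\to0$ for $g\in F$.

Left and right multiplication by $\pi(W)$ define a spectral measure on $\widehat W\times\widehat W$. It is carried by the orbit relation, since the vectors $\pi(wg)$ are total and each is carried by the graph of an element of $F$. So the $\omega_n$ define probability measures $\nu_n$ on the orbit relation. In total variation, they are asymptotically invariant under $F$ acting on the first coordinate, and their first marginals tend to $\mu$.

Apply Property (T) to the square roots of their densities with respect to a common quasi-invariant measure on the relation. This gives invariant probability measures $\nu_n'$ on the relation with $\|\nu'_n-\nu_n\|\to0$. Disintegrating $\nu'_n$ over the second coordinate gives invariant probability measures on single orbits, which must be finite. Hence the first marginal of $\nu_n'$ is carried by the finite orbits, and so is $\mu$. $\square$

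The third lemma uses the embedding method of [NeuNe–59]. Put $P=\bigoplus_{i\ge1}SL_3(\mathbf Z)$ and $\lambda=E_{12}(1)$. In this section, let
$$g_b=(\lambda^{b_1!},\dots,\lambda^{b_k!},1,\dots)\in P .$$

**15. Lemma.** *The group $P$ embeds computably in a $2$-generator group $G$ with solvable word problem such that:*

*(i) for every sequence $q=(q_i)$ of positive integers, some $N_q\in\mathcal N(G)$ meets $P$ in the kernel of $P\to P_q=\bigoplus_iSL_3(\mathbf Z/q_i)$;*

*(ii) the subgroups $\{1\}$ and $\langle g_b\rangle$ are closed in $G$.*

*Proof.* List the elementary matrices $E_{\alpha\beta}(1)$ of all the summands as $p_1,p_2,\dots$. Define $f:\mathbf Z\to P$ by $f(2^j)=p_j$, and $f=1$ elsewhere. Let $G\subset P^{\mathbf Z}\rtimes\mathbf Z$ be generated by $f$ and the shift.

The supports of two distinct translates of $f$ meet in at most one point, which can be computed. In particular, $[f(\cdot+2^j),f(\cdot+2^{j'})]$ is supported at $0$, with value $[p_j,p_{j'}]$. Each elementary matrix is a commutator of two others, so $G$ contains the copy of $P$ at $0$.

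A product of translates of $f^{\pm1}$ is trivial if and only if each translate has exponent sum zero and the product is trivial at the finitely many points where distinct supports meet. This solves the word problem.

Let $N_q$ be the kernel of $G\to P_q^{\mathbf Z}\rtimes\mathbf Z$. The translates of $f$ commute modulo finitely supported functions, so $G/N_q$ is (locally finite)-by-metabelian. This proves (i).

Clearly $\bigcap_qN_q=\{1\}$. An element of $\bigcap_q\langle g_b\rangle N_q$ is a function supported at $0$, whose value is congruent to a power of $g_b$ modulo every integer. This value is $(\lambda^{a_1},\dots,\lambda^{a_k},1,\dots)$, with $(a_i)\in\mathbf Z\cdot(b_i!)+r\mathbf Z^k$ for all $r\geq 1$. Hence it lies in $\langle g_b\rangle$. $\square$

### Proof of Proposition 12

Write $G=F/N_0$, with $F$ free of rank $2$. Enumerate the finite sequences as $b^{(n)}$, $n\ge0$. If $b=b^{(n)}$ is low, let $P_n\subset F$ be the preimage of the infinite cyclic group $\langle g_b\rangle$, and let $\chi_n:P_n\to\mathbb F_3$ be the exponent of $g_b$ modulo $3$. Otherwise, let $P_n=N_0$ and $\chi_n=0$. There is a computable function $h$, with values in $F\times\mathbb F_3$, such that the elements $h(n,m)$, $m\ge0$, generate the graph of $\chi_n$.

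We shall place the module of Lemma 7 for $(P_n,\chi_n)$ inside a finitely presented ring. The idea of running a counter machine inside an abelian normal subgroup is due to Kharlampovich; see [KhMyS–17].

*Step 1: a machine.* Let $\overline{\mathbf Z}=\mathbf Z\cup\{\pm\infty\}$. A *rule* for a machine with $k$ counters consists of two states $q,q'$, a clopen set $U\subset\overline{\mathbf Z}^k$, a displacement $d\in\mathbf Z^k$, and a label in $F\times\mathbb F_3$. It applies in state $q$ when the content of the counters lies in $U$. It then adds $d$ to the content and changes the state to $q'$. Labels are multiplied from right to left.

Counter machines compute all computable functions [Minsk–67]. So we can construct a deterministic machine, with finitely many rules and with each $U$ defined by zero tests, such that:

- **(M1)** Started at $(\mathrm{start};n,m,0,\dots,0)$ with integers $n,m\ge0$, it stops at $(\mathrm{halt};n,0,\dots,0)$, and the product of the labels is $h(n,m)$. No rule leaves the state halt.
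- **(M2)** It begins by transferring the first two counters to other counters, with trivial labels. So if $n$ or $m$ is $+\infty$, it runs for ever with trivial labels.
- **(M3)** No nonempty sequence of consecutive rules returns to its initial state with total displacement zero.

To obtain (M3), add a counter which increases at each step and is emptied in a final loop.

Now add two *extra rules*, with trivial labels. The first goes from start to start, applies to the contents $(n,m,0,\dots,0)$ with $n,m\in[0,+\infty]$, and adds $1$ to $m$. The second goes from halt to start, applies to the contents $(n,0,\dots,0)$ with $n\in[0,+\infty]$, and has displacement zero.

*Step 2: its graphs.* For $y\in\overline{\mathbf Z}^k$, let $\mathcal Y_y$ be the labelled graph whose vertices are the pairs $(q,c)$, with $q$ a state and $c\in\mathbf Z^k$. Each rule with $y+c\in U$ gives an edge $(q,c)\to(q',c+d)$. The *holonomy* of a component is the group of labels of closed paths at a base vertex.

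Let $\mathcal C$ be the subgraph reached by directed paths from the endpoints of extra edges. No edge leaves $\mathcal C$. A vertex outside $\mathcal C$ has at most one outgoing edge, and by (M3) there is no directed cycle outside $\mathcal C$. It follows that there is no cycle at all outside $\mathcal C$, and that no reduced path leaves $\mathcal C$ and returns to it. So each component of $\mathcal Y_y$ is a tree, or a component of $\mathcal C$ with trees attached.

If $y\notin\mathbf Z^k$, all labels in $\mathcal C$ are trivial, by (M2).

If $y\in\mathbf Z^k$, then $\mathcal C$ has one component for each $n\ge0$. The runs ending at $(\mathrm{halt};n,0,\dots,0)$ form a spanning tree of it. The extra edges contribute the labels $h(n,0)$ and $h(n,m+1)h(n,m)^{-1}$. So the holonomy of this component is the graph of $\chi_n$.

*Step 3: a module.* Let $\mathcal A=C(\overline{\mathbf Z}^k,\mathbb F_3)\rtimes\mathbf Z^k$ be the algebraic crossed product, with $t^c\varphi t^{-c}=\varphi(\cdot+c)$. This algebra is finitely presented. For $k=1$, take generators $t^{\pm1}$ and $p=1_{[0,+\infty]}$, write $p_n=t^{-n}pt^n$, and impose $p^2=p$ and $pp_1=p_1p=p_1$. These relations give $p_np_m=p_{\max(n,m)}$. So the algebra they define is spanned by the $t^d$ and $p_nt^d$, whose images form a basis of $\mathcal A$. For general $k$, take the tensor power, with generators $t_i^{\pm1}$ and $p^{(i)}$.

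Let $B=\mathcal A\otimes\mathbb F_3[F]$. Let $V$ be the left $B$-module with a generator $v_q$ for each state, one more generator $j$, and the following finitely many relations. The element $j$ is fixed by the $t_i$ and by the generators of $F$. For each rule, with label $(f,\epsilon)$,
$$1_U\,(t^dv_{q'}-fv_q-\epsilon j)=0 .$$

For $y\in\overline{\mathbf Z}^k$, let $\mathfrak m_y$ be the ideal of functions vanishing at $y$, and put $V_y=V/\mathfrak m_yV$. If $v\in\mathfrak m_yV$, then $1_Uv=0$ for some clopen neighbourhood $U$ of $y$. By compactness, the $F$-equivariant map $V\to\prod_yV_y$ is injective.

The ring $B$ is a free left module over $C(\overline{\mathbf Z}^k,\mathbb F_3)$, with basis the $t^cf$. Hence the $\mathbb F_3[F]$-module $V_y$ is presented by a fixed vector $J$, generators $[q,c]=t^cv_q$, and one relation
$$[q',c+d]=f[q,c]+\epsilon J$$
for each edge of $\mathcal Y_y$. Eliminate generators along spanning trees, and change the sign of the base generators. By Step 2, $V_y$ is a module as in Lemma 7. The family which defines it consists of trivial subgroups, together with the $(P_n,\chi_n)$ if $y\in\mathbf Z^k$. Since $0$ is an isolated point, $V_0\cong1_{\{0\}}V$ is also an $F$-submodule of $V$.

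*Step 4: the group.* The ring
$$\mathsf A=\begin{pmatrix}B&V\\0&\mathbb F_3\end{pmatrix}$$
is finitely presented. Indeed, take an idempotent $e$, the generators and relations of $B$ in the corner $e\mathsf Ae$, and those of $V$ in $e\mathsf A(1-e)$. It is generated by the following units:

- $\operatorname{diag}(1,-1)$;
- $\operatorname{diag}(u,1)$, where $u$ is $t_i^{\pm1}$, or $1-2p^{(i)}$, or a generator of $F$ or its inverse;
- the unipotent matrices whose corner is a generator of $V$.

Let $H$ be the free group on these units, taking one from each pair of inverses. It contains $F$. Tietze transformations express $\mathsf A$ as the quotient of $\mathbb F_3[H]$ by an ideal with finitely many computable generators. Define $K_T=K(H,\mathsf A)$. This group contains $V_0\rtimes F$.

*Step 5: $T$ has a branch $x$.* Put $q_i=3\cdot x_i!$. If $b$ is low, then $b_i<x_i$ for some $i$, so the order of $g_b$ in $G/N_q$ is divisible by $3$. Thus each $\chi_n$ vanishes on the intersection of $P_n$ with the preimage of $N_q$. The $P_n$ are closed in $F$ by Lemma 15, and $\{1\}$ is closed since $F$ is free. By Lemma 7, every $V_y$ is separated. Hence $V$ is separated, and so is the free $\mathbb F_3[F]$-module $B$.

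Each nonzero element of $\mathsf A$ therefore survives in a quotient ring
$$\begin{pmatrix}\mathcal A\otimes\mathbb F_3[F/N]&V/(N-1)V\\0&\mathbb F_3\end{pmatrix},\qquad N\in\mathcal N(F).$$
The image of $H$ in this ring is amenable. Indeed, modulo an abelian normal subgroup, it is a quotient of a subgroup of $(C(\overline{\mathbf Z}^k,\{\pm1\})\rtimes\mathbf Z^k)\times F/N\times\{\pm1\}$. Composing with $\vartheta$, we see that every nontrivial element of $Z$ survives in an amenable quotient of $K_T$. Elements outside $Z$ survive in finite quotients. This proves (i).

*Step 6: $T$ has no branch.* Let $W\subset V_0$ be the submodule generated by $J$ and the generators $y_n$ attached to the $P_n$. The normal subgroup $N_0$ fixes these elements, so $F$ acts on $W$ through $G$. Let $\pi:K_T\to\mathcal U(R)$ be a homomorphism, let $\mu$ be the associated measure on $\widehat W$, and let $\varepsilon>0$.

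By Lemma 14, almost all orbits of the $i$-th summand $SL_3(\mathbf Z)$ of $P$ are finite. So there is $x_i$ such that its element $\lambda^{x_i!}$ moves a set of measure less than $2^{-i}\varepsilon$. Let $b=b^{(n)}$ be a low initial segment of $x$. Then $g_b$ fixes a set of measure at least $1-\varepsilon$. Every character fixed by $g_b$ is trivial on $J=g_by_n-y_n$. As $\varepsilon$ is arbitrary, $\pi(J)=1$. Since $J\ne0$ by Lemma 7, this proves (ii). $\square$

## 6. Proof of Theorem 3

The implication (ii) $\Rightarrow$ (i) was noted at the beginning of Section 5. For the converse, we first show that over $R$ finitely many equations can replace a computable list of inequalities.

We use the following theorem of Durand, Romashchenko and Shen [DuRoS–10], and of Aubrun and Sablik [AubSa–13], which builds on work of Hochman.

> Let $Y$ be a subshift over $\mathbf Z$ defined by a computably enumerable set of forbidden words. There are a subshift of finite type $X$ over $\mathbf Z^2$ and a letter-to-letter map from $X$ onto the set of configurations which are constant along columns and whose rows lie in $Y$.

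**16. Proposition.** *Let $F$ be free on a finite set $S$, and let $(P_l)$ be a computable sequence of self-adjoint elements of $\mathbf Q(i)[F]$. There is a finite system of $*$-polynomial equations with algebraic coefficients, in unitary unknowns $u=(u_s)_{s\in S}$ and further unitary unknowns, such that:*

*(i) every solution in $R$ satisfies $P_l(u)\ge0$ for all $l$;*

*(ii) if $u\in\mathcal U(R)^S$ satisfies these inequalities, then $1\otimes u$ extends to a solution in $R\,\overline\otimes\,R$.*

*Proof. Programs.* Consider two registers $(g,\sigma)$, initially $(1,0)$, and a finite alphabet $\mathsf L$ of instructions. There is one instruction $(g,\sigma)\mapsto(gc,\sigma)$ for each $c\in S\cup S^{-1}\cup\{1,i,\frac12\}$, and one instruction $(g,\sigma)\mapsto(g,\sigma+g)$. Each instruction $\ell$ is right multiplication by a $2\times2$ matrix $M_\ell$.

A positive multiple of $P_l$ is a sum of terms $i^rw$, with $w\in F$. Halve $g$ sufficiently often. Then, for each term, multiply $g$ by it, add $g$ to $\sigma$, and undo the multiplication. This leaves a positive multiple of $P_l$ in $\sigma$, and both registers remain contractions throughout.

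Padding with the trivial instruction, we obtain a computable sequence of words $B_j$ of length $j$, for $j\ge1$. Each computes $0$ or a positive multiple of some $P_l$, and every $l$ occurs.

*A subshift.* Define $Y\subset(\mathsf L\cup\{\#\})^{\mathbf Z}$ by two conditions. The word between consecutive symbols $\#$ is one of the blocks $B_j$. For every $j$, any $2^j$ consecutive blocks include exactly one $B_j$. The set of forbidden words is computable.

Consider the one-sided sequence whose $n$-th block is $B_{1+v_2(n)}$, where $v_2$ is the $2$-adic valuation. It satisfies both conditions, and $\#$ has density $1/3$ in it. So $Y$ has an invariant probability measure $\nu$ with $\nu(\#)=1/3$.

Conversely, let $\nu$ be any such measure, and let $Y'$ be the set of sequences which contain $\#$. By recurrence, almost every point of $Y'$ is a two-sided sequence of blocks. The return time to $\#$ equals $j+1$ with conditional probability $2^{-j}$. Kac's formula gives
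$$\nu(Y')=\tfrac13\sum_{j\ge1}(j+1)2^{-j}=1 .$$
Thus almost every point of $Y$ is a two-sided sequence of blocks, in which every $B_j$ occurs.

*The equations.* Take $X$ as in the quoted theorem, with alphabet $\mathbf Z/m$. Let $K=K(\mathbf Z^2,(\mathbf Z/m)[\mathbf Z^2])$ be the group of Lemma 13. The dual of $Z$ is the full shift $(\mathbf Z/m)^{\mathbf Z^2}$, and indicators of clopen sets belong to $\overline{\mathbf Q}[Z]$. Let $p_\ell$ be the indicator that the letter at the origin maps to $\ell\in\mathsf L\cup\{\#\}$. Let $U\in K$ be the horizontal shift, oriented so that $U^kp_\ell U^{-k}$ refers to position $k$.

The unknowns are the $u_s$, the generators of $K$, two unitaries $v,v'$, and three contractions $g,\sigma,w$. Each contraction is written as an average of two unitary unknowns, which is always possible in $R$. We impose the relations of $K$, the vanishing of the indicators of the forbidden patterns of $X$, and the commutation of the $u_s$ with the generators of $K$. With $\xi=(g,\sigma)$, we also impose
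$$p_\ell\,U\xi U^*=p_\ell\,\xi\,M_\ell(u)\quad(\ell\in\mathsf L),\qquad p_\#\,U\xi U^*=p_\#\,(1,0),$$
$$p_\#\sigma p_\#=w^*w,\qquad p_\#+vp_\#v^*+v'p_\#v'^*=1 .$$

*Proof of (i).* In a solution, the trace defines an invariant measure on $X$, and $\tau(p_\#)=1/3$ by the last equation. Let $B_j$ compute $cP_l$, with $c>0$. Let $e$ be the indicator that positions $0,\dots,j+1$ of the central row read $\#B_j\#$.

Conjugate the equations for $\xi$ by $U^k$, for $0\le k\le j$, and multiply on the left by $e$. Induction on $k$ gives $eU^{j+1}\sigma U^{-j-1}=c\,eP_l(u)$. Multiply on the right by $e$, and use the equation for $w$ at position $j+1$. Since $e$ commutes with $u$, we obtain $eP_l(u)\ge0$. The same holds for each projection $U^keU^{-k}$. These projections commute and have supremum $1$, so $P_l(u)\ge0$.

*Proof of (ii).* As $\mathbf Z^2$ is amenable, a measure $\nu$ with $\nu(\#)=1/3$ lifts to an invariant measure $\mu$ on $X$. The solvable group $\vartheta(K)$ acts on $Z$ by translations. So the Fourier transform of $\mu$, extended by zero, is a trace on $\vartheta(K)$. Its von Neumann algebra is injective, and embeds in $R$ preserving the trace. This gives a homomorphism $K\to\mathcal U(R)$ in which $Z$ generates $L^\infty(X,\mu)$.

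Define $\xi$, with entries in $L^\infty(X,\mu)\,\overline\otimes\,R$, by running on $u$ the instructions which lie strictly between position $0$ and the last $\#$ to its left. The equations for $\xi$ hold, and $p_\#\sigma$ is a positive contraction. Take its square root for $w$. The unitaries $v,v'$ exist because $\tau(p_\#)=1/3$. $\square$

*Proof of (i) $\Rightarrow$ (ii) in Theorem 3.* Continued fractions identify $\mathbf N^{\mathbf N}$ with the points of $\mathbf T$ of infinite order, and basic open sets with traces of rational arcs. So there is an effectively closed $C\subset\mathbf T^2$ such that $\theta\in A$ if and only if $(\theta,\eta)\in C$ for some $\eta$ of infinite order.

Enumerate the roots of unity as $\zeta_i$, and choose a computable sequence of disjoint nonempty open rational arcs $I_i$. Enumerate the pairs $(Q_j,c_j)$ with $Q_j\in\mathbf Q(i)[F_2]$, $c_j\in\mathbf Q$ and $c_j>\|Q_j\|^2_{\mathrm{red}}$. This can be done computably: Haagerup's inequality [Haage–79], applied to the powers of $Q^*Q$, gives upper bounds converging to the reduced norm of $Q$. Choose uniformly computable continuous functions $\varphi_{ij}\ge0$ on $\mathbf T^2$, positive exactly on $\{\eta\mid|\eta-\zeta_i|<1/j\}\times I_i$.

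Put $\alpha=(3+4\sqrt{-1})/5$, which has infinite order. Consider the following conditions on unitaries $z,h,k,v,r,s$:

- **(a)** $z$ and $h$ commute with all six, $k$ commutes with $r$ and $s$, and $vkv^*=\alpha k$;
- **(b)** the joint spectrum of $(z,h)$ lies in $C$;
- **(c)** $\varphi_{ij}(h,k)\,\bigl(c_j-Q_j(r,s)^*Q_j(r,s)\bigr)\ge0$ for all $i,j$.

They amount to a computable list of polynomial inequalities. An equation $x=0$ is the inequality $-x^*x\ge0$. Condition (b) says that $-\psi(z,h)\ge0$ for a computable sequence of bump functions $\psi$. In the presence of (a), each expression $x$ in (b) or (c) has computable self-adjoint polynomial approximations $x_n$ to within $2^{-n}$. Then $x\ge0$ if and only if $x_n+2^{-n}\ge0$ for all $n$.

*Claim: there is a solution in $R$ with $z=\theta1$ if and only if $\theta\in A$.*

Let $(\theta,\eta)\in C$, with $\eta$ of infinite order. For each $i$, only finitely many $j$ satisfy $|\eta-\zeta_i|<1/j$. By [HaaTh–05], $F_2$ has finite dimensional representations in which the norm of each element of $\mathbf C[F_2]$ converges to its reduced norm. So there are unitary matrices $r_i,s_i$ with $\|Q_j(r_i,s_i)\|^2\le c_j$ for these $j$. View them in $R$.

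Take $z=\theta$ and $h=\eta$, and take unitaries $k,v\in R\otimes1$ with $vkv^*=\alpha k$. On the spectral projection $1_{I_i}(k)$, let $r=1\otimes r_i$ and $s=1\otimes s_i$. On the remaining projection, let $r=s=1$. This is a solution in $R\,\overline\otimes\,R\cong R$.

Conversely, suppose that there is a solution with $z=\theta1$ and $\theta\notin A$. By (b), the spectrum of $h$ consists of roots of unity. So $h$ has a nonzero eigenprojection $e$, for some $\zeta_i$. By (a), the spectrum of $ke$ in $eRe$ is invariant under $\alpha$, so $e'=e1_{I_i}(k)\ne0$. By (c), the pair $(re',se')$ defines a unital homomorphism $C^*_{\mathrm{red}}(F_2)\to e'Re'$. The algebra $C^*_{\mathrm{red}}(F_2)$ has a unique trace [Power–75]. Hence $e'Re'$ contains the factor of the free group, which is not injective. This contradiction proves the claim.

By Proposition 16, the claim remains true for some finite system of equations $a_1=\dots=a_m=0$ in unitary unknowns. Take $s_1=z$ and $a=\sum a_j^*a_j$. $\square$

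*Proof of Corollary 4.* (i) Let $E\subset\mathbf N$ be $\Sigma^1_1$-complete, and apply Theorem 3 to $\{\alpha^m\mid m\in E\}$. The equation $a^*a+(s_1-\alpha^m)^*(s_1-\alpha^m)=0$ is solvable if and only if $m\in E$.

(ii) Apply Theorem 3 to a $\Sigma^1_1$ set $A$ which is not Borel, for example a computable copy in $\mathbf T$ of the set of trees with a branch. Take $a^*a$ and the real and imaginary parts of $s_1$. The resulting subset of $\mathbf R\times\mathbf C$ is convex, since every nonzero corner of $R$ is isomorphic to $R$. It meets $\{0\}\times\mathbf T$ in $\{0\}\times A$. $\square$

## 7. Remarks

### 7.a. Amenable groups

For an amenable group, the factor of Lemma 5 is $R$. So an amenable group generates $R$ if and only if it is irreducibly represented and not virtually abelian. It then generates every infinite dimensional injective factor.

### 7.b. Embeddings

In Sections 3 and 4, the groups attached to trees without a branch do not even embed in the relevant unitary groups. So, for every finite factor $M\neq\mathbf C$, the groups which embed in $\mathcal U(M)$ form a complete analytic set. The same holds for the countable subgroups of $SU(2)$, and for those of $SO(3)$.

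### 7.c. The remaining factors

Theorem 1 does not cover infinite factors which are not injective. Section 2 uses approximation by type I subfactors, and Sections 3 to 6 depend on finiteness of the factor. We do not know whether $\mathcal G(M)$ can be Borel for such a factor.
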